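\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\inv{\operatorname{inv}}
\newcommand\asc{\operatorname{asc}}
\newcommand\wt{\operatorname{wt}}
\newcommand\SYT{\operatorname{SYT}}
\newcommand\LLT{\operatorname{LLT}}
\newcommand\bx{{\bf x}}

\begin{document}

\title[Melting lollipops by direct counting]{Melting lollipop chromatic
quasisymmetric functions and LLT polynomials by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh, Nam and Yoo found an $e$-positive and $e$-unimodal formula for the
chromatic quasisymmetric function of a melting lollipop graph, and a Schur
expansion of its unicellular LLT polynomial. We give short proofs of both
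results that work directly with colorings and do not use Lee's linear
relations.

For the chromatic quasisymmetric function, the $q$-binomial theorem sums out
the complete part of the graph in one step. For the LLT polynomial, we run
Foata's bijection along the neighborhoods of the vertices. We also show that
the Schur formula holds only for disjoint unions of melting lollipop graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{chromatic quasisymmetric function} of Shareshian and Wachs \cite{SW}
is a $q$-analogue of Stanley's chromatic symmetric function \cite{S1}. Let $G$
be a graph on $\{1,\dots,N\}$. A coloring $\kappa$ assigns a positive integer
to each vertex, and it is \emph{proper} if adjacent vertices receive different
colors. Let $\asc(\kappa)$ count the edges $\{i,j\}$ with $i<j$ and
$\kappa(i)<\kappa(j)$. Then
\begin{equation}\label{eqn:def}
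X_G(\bx;q)=\sum_{\kappa\text{ proper}}q^{\asc(\kappa)}
x_{\kappa(1)}\cdots x_{\kappa(N)}.
\end{equation}

Shareshian and Wachs conjectured that $X_G(\bx;q)$ is $e$-positive and
$e$-unimodal for every natural unit interval graph. Hikita \cite{Hik} proved
positivity at $q=1$, and a recent preprint \cite{OAI} proves the positivity
half of the conjecture in general. Explicit formulas that also display
unimodality have been found for particular families. One of these is the
family of \emph{melting lollipop graphs}, for which Huh, Nam and Yoo
\cite[Theorem 4.9]{HNY} generalized the lollipop formula of Dahlberg and van
Willigenburg \cite{DW}.

If the sum in \eqref{eqn:def} is taken over all colorings of a natural unit
interval graph, the result is the \emph{unicellular LLT polynomial}
$\LLT_G(\bx;q)$; see \cite{LLT,AP}. For melting lollipop graphs, Huh, Nam and
Yoo \cite[Proposition 5.9]{HNY} expressed its Schur coefficients as sums over
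standard Young tableaux, with a weight attached to each descent.

Both proofs in \cite{HNY} start from a three-term linear relation of Lee
\cite{Lee}. It is extended by two inductions, and carried over to $X_G$ by a
plethystic identity of Carlsson and Mellit \cite{CM}. The unimodality then
uses the formula for paths from \cite{SW}. The Schur expansion further uses
modified Macdonald polynomials and tableau switching. Later, Alexandersson
\cite{Ale} proved Lee's relation bijectively, and Abreu and Nigro \cite{AN}
turned relations of this kind into an algorithm for all natural unit interval
graphs. Tom \cite{Tom} obtained $e$-unimodal formulas for chains of cliques,
including lollipops, by sign-reversing involutions on a signed expansion. The
shortest earlier proof of the Schur expansion that we know is due to Wang
\cite[Section 3]{Wang}. It combines Lee's relation with three lemmas on ribbon
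Schur functions in a triple induction.

In this paper we prove the two results, Theorems \ref{thm:e} and
\ref{thm:schur} below, from the definitions. The only facts we import are the
inversion count of permutations, the $q$-binomial theorem and the RSK
correspondence. In particular, the symmetry of $X_G$ and $\LLT_G$ is not
assumed, and paths, complete graphs and disjoint unions need no separate
theory. The $e$-expansion comes from one count (Lemma \ref{lem:count}),
followed by the same telescoping as in \cite{DW,HNY}. The Schur expansion comes
from one explicit bijection. Its basic step is Foata's \cite{Foa}, and the idea
of adapting Foata's bijection to statistics between the inversion number and
the major index goes back to Kadell \cite{Kad}. Assaf \cite{As1,As2} has used
such adaptations for LLT and Macdonald polynomials. Our contribution is to
apply the step to the later neighbors of each vertex, and to observe that this
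suffices for melting lollipops.

The paper is arranged as follows. Section \ref{sec:pre} fixes notation, and
Section \ref{sec:local} contains two lemmas on words. The first gives the
$e$-expansion in Section \ref{sec:e}, and the second gives the Schur expansion
in Section \ref{sec:schur}; these two sections are independent. The appendix is
not needed for either theorem. There we recover the linear relations of
\cite{Lee,HNY} from the two lemmas, and prove a converse to the Schur formula.

\section{Preliminary}\label{sec:pre}

\subsection{Words, tableaux and Schur functions}

Put $[r]_q=1+q+\dots+q^{r-1}$, so that $[0]_q=0$, and put
$[r]_q!=[1]_q\cdots[r]_q$, with $[0]_q!=1$. The value $\chi(P)$ is $1$ if the
statement $P$ is true and $0$ otherwise. For a word $w=w_1\cdots w_N$ of
positive integers, let $x^w=x_{w_1}\cdots x_{w_N}$ and
\[
\inv(w)=\#\{i<j: w_i>w_j\},\qquad D(w)=\{i: w_i>w_{i+1}\}.
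\]
For a standard Young tableau $T$, let $D(T)$ be the set of $i$ such that $i+1$
lies in a later row than $i$. We write $\SYT(\lambda)$ for the set of standard
Young tableaux of shape $\lambda$, and $e_\lambda$, $s_\lambda$ for the
elementary symmetric functions and the Schur functions. The following facts
are classical; see \cite[Chapter 1 and Sections 7.11, 7.23]{EC}.

\begin{prop}\label{prop:classical}\leavevmode
\begin{enumerate}
\item[(a)] The sum of $q^{\inv(w)}$ over the orderings $w$ of $r$ distinct
integers is $[r]_q!$.
\item[(b)] \textup{($q$-binomial theorem)} For $0\le j\le d$,
\[
e_j(q,q^2,\dots,q^d)=q^{\binom{j+1}{2}}\frac{[d]_q!}{[j]_q!\,[d-j]_q!}.
\]
For all other integers $j$ the left side is $0$.
\item[(c)] \textup{(RSK)} The words $w$ of length $N$ are in bijection with
the pairs $(P,T)$ of tableaux of a common shape $\lambda\vdash N$, with $P$
semistandard and $T$ standard. The entries of $P$ are the letters of $w$, and
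$D(T)=D(w)$.
\end{enumerate}
\end{prop}

\subsection{Natural unit interval graphs}

A \emph{natural unit interval graph} $G$ on $\{1,\dots,N\}$ is given by a
nondecreasing function $h$ with $i\le h(i)\le N$. Its edges are the pairs
$\{i,j\}$ with $i<j\le h(i)$. Its \emph{area sequence} is $(a_1,\dots,a_N)$,
where $a_i=h(i)-i$. The path $P_N$ and the complete graph $K_N$ are examples.

\begin{defn}[\cite{HNY}]
Let $m\ge1$, $n\ge0$ and $0\le k\le m-1$. The \emph{melting lollipop graph}
$L^{(k)}_{m,n}$ consists of the path on $1,\dots,n+1$, the complete graph on
$n+2,\dots,n+m$, and the edges from $n+1$ to the first $m-k-1$ vertices of
this complete graph. Its area sequence is
\[
(\underbrace{1,\dots,1}_{n},\ m-k-1,\ \underbrace{m-2,\dots,1,0}_{m-1}).
\]
The \emph{lollipop graph} is $L_{m,n}=L^{(0)}_{m,n}$. Thus $L_{m,0}=K_m$ and
$L_{1,n}=P_{n+1}$.
\end{defn}

\subsection{Colorings as words}

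We regard a coloring of $G$ as a word $w$ of length $N$, and let $\inv_G(w)$
count the edges $\{i,j\}$ with $i<j$ and $w_i>w_j$. With finitely many colors
$1,\dots,M$, the substitution $c\mapsto M+1-c$ preserves properness and
exchanges $\asc$ with $\inv_G$. It also reverses the order of the variables,
which does not affect $e_\lambda$ or $s_\lambda$. So each identity below holds
with $\asc$ if and only if it holds with $\inv_G$. From now on we use
\[
X_G=\sum_{w\text{ proper}}q^{\inv_G(w)}x^w,\qquad
\LLT_G=\sum_{w}q^{\inv_G(w)}x^w .
\]

\subsection{$e$-positivity and $e$-unimodality}

Let $U_d$ be the set of finite sums of terms $q^i[s]_q\,e_\lambda$ with
$i,s\ge0$ and $2i+s-1=d$, where $e_\emptyset=1$ is allowed. If
$f=\sum_i f_iq^i$ lies in $U_d$, then every $f_i$ is $e$-positive,
$f_i=f_{d-i}$, and $f_{i+1}-f_i$ is $e$-positive for $i<d/2$, because this is
true of each term. That is, $f$ is \emph{$e$-positive and $e$-unimodal with
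center of symmetry $d/2$}. The familiar identity
$[a]_q[b]_q=\sum_{0\le i<\min(a,b)}q^i[a+b-1-2i]_q$ gives
\begin{equation}\label{eqn:cone}
U_d\,U_{d'}\subseteq U_{d+d'}.
\end{equation}

\section{A vertex joined to a complete graph}\label{sec:local}

Suppose that a complete graph is colored by the word $w$, and that an earlier
vertex of color $c$ is joined to its first $j$ vertices. The number of
inversions on these edges is
\[
\inv_{c,j}(w)=\inv(w)+\#\{p\le j: c>w_p\}.
\]
For proper colorings its distribution has a closed form.

\begin{lem}\label{lem:count}
Let $S$ be a set of $r\ge1$ colors, of which $t$ are smaller than the color
$c$, and let $0\le j\le r$. Then
\[
\sum_w q^{\inv_{c,j}(w)}
=[r-1]_q!\left(q^j[r-j]_q+\chi(c\notin S)\,q^t[j]_q\right),
\]
where $w$ runs over the orderings of $S$ whose first $j$ letters differ from
$c$.
\end{lem}

\begin{proof}
Write $S=\{s_0<\dots<s_{r-1}\}$, and fix the set $\{s_i:i\in I\}$ of the first
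$j$ letters. Ordering these letters and the other $r-j$ letters contributes
$[j]_q!\,[r-j]_q!$. There are $\sum_{i\in I}i-\binom j2$ inversions between
the two groups, and $c>s_i$ exactly when $i<t$. Hence the sum is
\[
[j]_q!\,[r-j]_q!\;q^{-\binom j2}\sum_I\prod_{i\in I}q^{\,i+\chi(i<t)} .
\]
As $i$ runs from $0$ to $r-1$, the exponents $i+\chi(i<t)$ are
$1,2,\dots,r-1$ together with one extra copy of $t$. If $c\in S$, then
$c=s_t$, so the index $t$ is forbidden and the extra copy is lost. The sum over
$I$ is therefore
\[
e_j(q,\dots,q^{r-1})+\chi(c\notin S)\,q^t\,e_{j-1}(q,\dots,q^{r-1}),
\]
and Proposition \ref{prop:classical}(b) gives the result.
\end{proof}

For arbitrary colorings we use the step from Foata's bijection \cite{Foa}, read
from right to left. Call a letter \emph{small} if it is less than $c$, and
\emph{large} otherwise. Given a word $u$, cut it before every letter of the
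same kind as $u_1$, and move the first letter of each block to the end of that
block. Denote the result by $\gamma_c(u)$. For example,
\[
\gamma_3(143\,|\,2\,|\,25)=431\,|\,2\,|\,52.
\]
The empty word is fixed by $\gamma_c$. We include the proof of the basic
property.

\begin{lem}[Foata \cite{Foa}]\label{lem:foata}
The map $\gamma_c$ permutes the rearrangements of any word. If $u$ has length
$j\ge1$, then
\[
\inv\big(c\,\gamma_c(u)\big)=\inv(u)+j\,\chi(c>u_1).
\]
\end{lem}

\begin{proof}
The blocks of $\gamma_c(u)$ end exactly at the letters of the same kind as its
last letter. So $u$ can be recovered, and $\gamma_c$ is a permutation.

Each letter of the kind opposite to $u_1$ is passed by exactly one letter, and
no other pair changes order. Let $s$ be the number of small letters. If $u_1$
is small, then $j-s$ inversions are created. If $u_1$ is large, then $s$
inversions are destroyed. In both cases, placing $c$ in front adds $s$
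inversions.
\end{proof}

\section{$e$-expansion of chromatic quasisymmetric functions}\label{sec:e}

For $m\ge1$ and $n\ge0$, put $Y_{m,n}=X_{L_{m,n}}/[m-1]_q!$. Then
$Y_{1,n}=X_{P_{n+1}}$, and $Y_{m,0}=[m]_q\,e_m$ by Proposition
\ref{prop:classical}(a).

\begin{prop}\label{prop:key}
For $m\ge2$, $n\ge0$ and $0\le k\le m-1$,
\begin{equation}\label{eqn:key}
X_{L^{(k)}_{m,n}}=[m-2]_q!\left([m-k-1]_q\,Y_{m,n}
+q^{m-k-1}[k]_q\,X_{P_{n+1}}e_{m-1}\right).
\end{equation}
\end{prop}

\begin{proof}
A proper coloring of $L^{(k)}_{m,n}$ consists of a proper coloring $u$ of
$P_{n+1}$, a set $S$ of $r=m-1$ colors, and an ordering of $S$ whose first
$j=m-k-1$ letters differ from $c=u_{n+1}$. Multiply the identity of Lemma
\ref{lem:count} by $q^{\inv_{P_{n+1}}(u)}x^u\prod_{s\in S}x_s$, and sum over
$u$ and $S$. The term $q^j[r-j]_q$ depends on neither $u$ nor $S$, so it gives
$q^{j}[k]_q\,X_{P_{n+1}}e_{m-1}$. The other term gives $[j]_q\,Y$, where $Y$
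does not depend on $k$. Setting $k=0$ shows that $Y=Y_{m,n}$.
\end{proof}

\subsection{Lollipop graphs}

\begin{prop}\label{prop:lollipop}
For $m\ge1$ and $n\ge0$ we have $Y_{m,n}\in U_{m+n-1}$ and
\[
Y_{m,n}=[m+n]_q\,e_{m+n}+\sum_{i=0}^{n-1}q[m+i-1]_q\,X_{P_{n-i}}e_{m+i}.
\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being known. For $n\ge1$, the graph
$L_{m,n}$ is the same as $L^{(m-1)}_{m+1,n-1}$, so \eqref{eqn:key} gives
\[
Y_{m,n}=Y_{m+1,n-1}+q[m-1]_q\,X_{P_n}e_m .
\]
The formula follows. Since $q[m-1]_q\in U_m$ and
$X_{P_n}=Y_{1,n-1}\in U_{n-1}$, both summands lie in $U_{m+n-1}$ by
\eqref{eqn:cone}.
\end{proof}

\subsection{Melting lollipop graphs}

\begin{thm}[{\cite[Theorem 4.9]{HNY}}]\label{thm:e}
For $m\ge2$, $n\ge0$ and $0\le k\le m-1$,
\begin{multline*}
X_{L^{(k)}_{m,n}}=[m-k-1]_q\,[m-2]_q!\left([m+n]_q\,e_{m+n}
+\sum_{i=0}^{n-1}q[m+i-1]_q\,X_{P_{n-i}}e_{m+i}\right)\\
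+q^{m-k-1}[k]_q\,[m-2]_q!\,X_{P_{n+1}}e_{m-1}.
\end{multline*}
This function is $e$-positive and $e$-unimodal with center of symmetry
$|E(L^{(k)}_{m,n})|/2$.
\end{thm}

\begin{proof}
For the formula, substitute Proposition \ref{prop:lollipop} into
\eqref{eqn:key}. By Proposition \ref{prop:lollipop} and \eqref{eqn:cone}, both
terms in the parentheses of \eqref{eqn:key} lie in $U_{2m+n-k-3}$. Also
$[m-2]_q!\in U_{\binom{m-2}{2}}$. So the product lies in $U_d$, where
$d=\binom m2+n-k$ is the number of edges.
\end{proof}

\section{Schur expansion of unicellular LLT polynomials}\label{sec:schur}

Let $G$ be a natural unit interval graph with area sequence
$(a_1,\dots,a_N)$. For a word $w$ of length $N$ and a standard Young tableau
$T$ with $N$ cells, put
\[
\wt_G(w)=\sum_{i\in D(w)}a_i,\qquad \wt_G(T)=\sum_{i\in D(T)}a_i .
\]
Summing over the tableau $P$ in Proposition \ref{prop:classical}(c) gives
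\begin{equation}\label{eqn:rsk}
\sum_w q^{\wt_G(w)}x^w
=\sum_{\lambda\vdash N}\ \sum_{T\in\SYT(\lambda)}q^{\wt_G(T)}s_\lambda .
\end{equation}
It remains to turn $\wt_G$ into $\inv_G$ by rearranging words.

\subsection{The bijection}

We impose the condition
\begin{equation}\label{eqn:M}
h(j)=h(i+1)\qquad\text{whenever } i<j\le h(i).
\end{equation}

\begin{prop}\label{prop:bijection}
If $G$ satisfies \eqref{eqn:M}, there is a permutation $\Phi_G$ of the words
of length $N$ such that $\Phi_G(w)$ is a rearrangement of $w$ with the same
first letter, and $\inv_G(\Phi_G(w))=\wt_G(w)$.
\end{prop}

\begin{proof}
For $N=1$ take the identity. For $N>1$, let $G'$ be obtained by deleting the
vertex $1$ and shifting the labels; it again satisfies \eqref{eqn:M}. Write
$w=c\,w'$ and $\Phi_{G'}(w')=uv$, where $u$ has length $a_1$, and define
\[
\Phi_G(w)=c\,\gamma_c(u)\,v .
\]
This map is a permutation because $\Phi_{G'}$ and $\gamma_c$ are. It rearranges
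$w$ and keeps the first letter.

If $a_1=0$, the vertex $1$ contributes to neither statistic. Otherwise the
vertices $1,\dots,h(1)$ form a complete graph, and by \eqref{eqn:M} the
vertices $2,\dots,h(1)$ have the same neighbors beyond $h(1)$. So rearranging
$u$ does not change the number of inversions on edges outside this complete
graph. By Lemma \ref{lem:foata},
\[
\inv_G(\Phi_G(w))-\inv_{G'}(uv)
=\inv\big(c\,\gamma_c(u)\big)-\inv(u)=a_1\,\chi(c>u_1).
\]
By induction $\inv_{G'}(uv)=\wt_{G'}(w')$ and $u_1=w_2$. Therefore
$\inv_G(\Phi_G(w))=\wt_G(w)$.
\end{proof}

In other words, $\Phi_G$ applies $\gamma_{w_i}$ to the positions
$i+1,\dots,h(i)$, for $i=N-1,\dots,1$ in turn. It is the identity for a path,
and it is Foata's bijection, read from right to left, for a complete graph.

\begin{example}
The graph $G=L^{(1)}_{4,1}$ has area sequence $(1,2,2,1,0)$. The word $w=32132$
has $D(w)=\{1,2,4\}$, so $\wt_G(w)=4$. Only the step $i=2$ changes it, giving
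$\Phi_G(w)=32312$. This coloring has four inversions, on the edges $\{1,2\}$,
$\{2,4\}$, $\{3,4\}$ and $\{3,5\}$.
\end{example}

\subsection{Melting lollipop graphs}

\begin{thm}[{\cite[Lemma 5.2 and Proposition 5.9]{HNY}}]\label{thm:schur}
Let $G$ be a melting lollipop graph, or a disjoint union of such graphs on
consecutive intervals, with $N$ vertices in all. Then
\begin{equation}\label{eqn:schur}
\LLT_G=\sum_{\lambda\vdash N}
\Bigg(\sum_{T\in\SYT(\lambda)}q^{\wt_G(T)}\Bigg)s_\lambda .
\end{equation}
\end{thm}

\begin{proof}
In $L^{(k)}_{m,n}$ we have $h(i)=i+1$ for $i\le n$, and $h(j)=m+n$ for
$j\ge n+2$. So \eqref{eqn:M} holds, and it is preserved by disjoint unions.
Proposition \ref{prop:bijection} gives $\LLT_G=\sum_wq^{\wt_G(w)}x^w$, and
\eqref{eqn:rsk} finishes the proof.
\end{proof}

\section{Appendix}

\subsection{The linear relations}

The relations on which the earlier proofs rest also follow from Section
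\ref{sec:local}. In the next statement, the cases $b=k+1$ and $b=\ell$ are the
two parts of \cite[Theorem 3.4]{HNY}, and the case $k=1$, $b=2$ is Lee's
relation. We set $h(0)=0$.

\begin{prop}
Suppose that $1\le\ell\le a_i$, that $h(i-1)\le h(i)-\ell$, and that $h$ is
constant on $W=\{h(i)-\ell+1,\dots,h(i)\}$. For $0\le z\le\ell$, let $G_z$ be
obtained from $G$ by lowering $a_i$ by $z$. Put $F_z=X_{G_z}$ for all $z$, or
$F_z=\LLT_{G_z}$ for all $z$. Then, for $0\le k\le b\le\ell$,
\[
[b-k]_q\,F_0+q^{b-k}[k]_q\,F_b=[b]_q\,F_k .
\]
\end{prop}

\begin{proof}
The interval $W$ spans a complete graph. In $G_z$ the vertex $i$ is joined to
the first $j=\ell-z$ vertices of $W$, and every other vertex outside $W$ is
joined to all of $W$ or to none of it. Fix the colors outside $W$, with $c$ on
$i$, and fix the multiset of colors on $W$. Up to a factor independent of $z$,
these colorings contribute $\sum_wq^{\inv_{c,j}(w)}$, summed over the permitted
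orderings $w$.

For proper colorings this sum is given by Lemma \ref{lem:count}. For arbitrary
colorings, applying $\gamma_c$ to the first $j$ letters shows that it equals
$\sum_wq^{\inv(w)+j\chi(c>w_1)}$. In both cases it is a linear combination of
$1$ and $q^j$, with coefficients independent of $j$. Hence $F_z=A+q^{-z}B$ with
$A$ and $B$ independent of $z$. The sequences $1$ and $q^{-z}$ both satisfy the
stated relation.
\end{proof}

\subsection{Graphs for which the Schur formula holds}

Condition \eqref{eqn:M} turns out to be necessary. We have not seen the
following converse in the literature. It concerns the weights $a_i$ themselves;
Wang \cite[Section 4]{Wang} treats further graphs by modifying the weights.

\begin{prop}
For a natural unit interval graph $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] The expansion \eqref{eqn:schur} holds.
\item[(b)] Condition \eqref{eqn:M} holds.
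\item[(c)] Every connected component of $G$, with its vertices in increasing
order, is a melting lollipop graph.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{thm:schur} shows that (c) implies (a).

Assume (a), with $N\ge2$. By \eqref{eqn:rsk}, the statistics $\inv_G$ and
$\wt_G$ have the same distribution on the words with two letters $2$ and $N-2$
letters $1$. If the $2$'s stand in positions $i<j$, then
\[
\inv_G(w)=a_i+a_j-\chi(j\le h(i)),\qquad
\wt_G(w)=a_i+a_j-a_i\,\chi(j=i+1).
\]
These agree when $j>h(i)$. For fixed $i<N$, the sum of
$q^{\inv_G(w)}-q^{\wt_G(w)}$ over $j$ is therefore
\[
(1-q)\Bigg(\sum_{j=i+1}^{h(i)}q^{a_i+a_j-1}-q^{a_{i+1}}[a_i]_q\Bigg)
=(1-q)\sum_{j=i+1}^{h(i)}\left(q^{a_i+a_j-1}-q^{a_{i+1}+h(i)-j}\right).
\]
In the last summand, the first exponent exceeds the second by
$h(j)-h(i+1)\ge0$. Sum over $i$ and put $q=2$. The total is zero, so all these
differences vanish, which is (b).

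Assume (b). We may suppose that $G$ is connected. If every $a_i\le1$, then $G$
is a path. Otherwise let $p$ be the first index with $a_p\ge2$, and put
$b=h(p+1)\ge p+2$. Applying \eqref{eqn:M} with $i=p$ and then with $i=p+1$
gives $b=h(p+2)=h(b)$, so $b=N$ by connectedness. Thus $a_i=1$ for $i<p$ and
$h(i)=N$ for $i>p$, and $G$ is a melting lollipop graph with $n=p-1$.
\end{proof}

\end{document}
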